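# One degree inequality gives both profiles of the semi-induced four-vertex star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Hou determined the largest and the smallest density of the red-blue star $S_{2,1}$ in graphs of given edge density, by two separate structural arguments. We show that both results are instances of one inequality for the degrees of a finite graph, and we give a short direct proof of that inequality. The proof also shows that the upper profile on $[0,1/4]$ is an affine image of the whole lower profile.

## 1. Introduction

A copy of $S_{2,1}$ in an $n$-vertex graph $G$ consists of a vertex, an ordered pair of distinct neighbours, and a non-neighbour. The number of copies is
$$N(G)=\sum_v d(v)\,(d(v)-1)\,(n-1-d(v)).$$
Consider all sequences $(G_n)$ of $n$-vertex graphs whose edge density tends to $\beta$ and for which $N(G_n)/n^4$ converges. Let $I(\beta)$ and $i(\beta)$ be the supremum and the infimum of these limits. Define
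$$s(\beta)=\max\{xy^2(1-y)+y(x+y)^2(1-x-y):\ x,y\ge0,\ x+y\le1,\ 2xy+y^2=\beta\}.$$
Let $t_*\approx0.177$ be the unique root in $(0,1/3)$ of
$$Q(t)=6t^5-384t^4+338t^3-89t^2-4t+2.$$
For $z\in J_\beta=[1-\sqrt{1-\beta},\sqrt\beta\,]$ put
$$C_\beta(z)=(z-h)z^2(1-z)+(1-z)h^2(1-h),\qquad h=\frac{\beta-z^2}{2(1-z)},$$
with the convention $C_1(1)=0$.

**Theorem 1** ([1], [2]). *For every $\beta\in[0,1]$,*
$$i(\beta)=\min_{z\in J_\beta}C_\beta(z),\qquad
I(\beta)=\begin{cases}
s(\beta),&0\le\beta\le t_*^2,\\
\beta^{3/2}(1-\sqrt\beta),&t_*^2\le\beta\le 1/4,\\
\beta/4,&1/4\le\beta\le1/2,\\
\beta^2(1-\beta),&1/2\le\beta\le1.
\end{cases}$$
*Moreover, for $0<\beta\le1/4$ we have $s(\beta)=\beta^{3/2}(1-\sqrt\beta)$ if and only if $\beta\ge t_*^2$.*

### Previous work

Balogh, Lidický, Mubayi, Pfender and Volec [1] determined $I(\beta)$ for $\beta\ge1/4$. They also found the constructions for $\beta<1/4$ and conjectured that these are optimal. Deng and Hou [2] proved that conjecture, identified $t_*$, and determined $i(\beta)$.

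To our knowledge, [2] contains the only previous proof of these results. It treats the two profiles separately. In each case, edge transfers show that a suitably chosen extremal graph is a threshold graph or has an exceptional form. One then optimizes over threshold graphs with arbitrarily many vertex classes. For $I$ this uses extreme points and Lagrange multipliers. For $i$ it uses first and second variations, with separate calculations for two, three, four, five, and at least six classes.

### What is new

We replace both arguments by one inequality. Put
$$f(x)=x(1-x)^2,\qquad \Psi(a,b)=af(b)+(b-a)f(a).$$
For $0\le\gamma\le1$ let
$$\mu(\gamma)=\min\{\Psi(a,b):\ 0\le a\le b\le1,\ a(2b-a)=\gamma\}.$$
Then $\mu\ge0$ and $\mu(0)=\mu(1)=0$. Set $\mu(\gamma)=0$ for $\gamma>1$. Taking $a=b=r$ shows that
$$\mu(r^2)\le r^2(1-r)^2\qquad(0\le r\le1).\tag{1}$$

**Theorem 2.** *For every graph $G$ with $m$ edges and every real $D>0$,*
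$$F_D(G):=\frac1D\sum_v f\!\left(\frac{d(v)}D\right)\ \ge\ \mu\!\left(\frac{2m}{D^2}\right).$$

There is no error term, and the scale $D$ need not be related to the number of vertices. Taking $D=n/2$ gives the upper profile for $\beta\le1/4$. Taking $D=n$ in the complement gives the lower profile. The proof applies directly to an arbitrary graph, so it needs neither a structure theorem nor a variational argument.

We also obtain two facts that are not stated in [2].

**Corollary 3.**

(a) *For $0\le\beta\le1/4$ we have $I(\beta)=\beta/4-i(1-4\beta)/16$.*

(b) *For $0\le\beta<1$, the minimum $i(\beta)$ equals the quasi-star value $(1-\beta)(1-\sqrt{1-\beta})^2$ if and only if $\beta\le1-4t_*^2\approx0.874$.*

Section 2 proves Theorem 2, and Section 3 deduces both profiles. Section 4 locates the switching point $t_*$. It shortens the appendix of [2], from which we take the parametrization and the use of a discriminant. Inequality (2) below is the easy direction of the Gale–Ryser theorem [3, 4], and we include its proof. No result of [1] or [2] is assumed.

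## 2. Proof of Theorem 2

Write $2m/D^2=r^2$. Since $F_D(G)\ge0$, we may assume $0<r<1$.

### The case $r\ge1/2$

Choose an ordered pair $(v,v')$ of adjacent vertices uniformly at random. Write $d(v)/D=r+\xi$ and $d(v')/D=r+\xi'$, so that $\xi$ and $\xi'$ have the same distribution.

The sum of $d(v)d(v')$ over all ordered pairs of vertices is $(2m)^2$. Hence $\mathbb E[(r+\xi)(r+\xi')]\le 2m/D^2=r^2$, which gives
$$2r\,\mathbb E[\xi]\le-\mathbb E[\xi\xi']\le\mathbb E[\xi^2].$$
Therefore
$$F_D(G)=r^2\,\mathbb E[(1-r-\xi)^2]\ \ge\ r^2\Big((1-r)^2+\frac{2r-1}{r}\,\mathbb E[\xi^2]\Big)\ \ge\ r^2(1-r)^2,$$
and (1) finishes this case.

### The case $r<1/2$

We cut the degree sequence at one point and bound $f$ from below by a piecewise linear function. The resulting bound is affine in a single quantity $X$. At one end of the range of $X$ it is at least $r^2(1-r)^2$, and at the other end it is a value of $\Psi$.

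Let $d_1\ge d_2\ge\cdots$ be the degrees of $G$, followed by zeros. Define a nonincreasing function $w$ on $(0,\infty)$ by
$$w(t)=d_j/D\qquad\text{for }(j-1)/D<t\le j/D.$$
Integrals without limits are over $(0,\infty)$. We have $\int w=r^2$ and $\int f(w)=F_D(G)$. Also,
$$\int_0^a w\ \le\ \int\min(w,a)\qquad\text{for all }a\ge0.\tag{2}$$
Indeed, for $a=k/D$ with $k$ an integer, (2) says that $d_1+\dots+d_k\le\sum_v\min(d(v),k)$. This holds because $v$ has at most $\min(d(v),k)$ neighbours among the first $k$ vertices. Between consecutive multiples of $1/D$, both sides of (2) are affine in $a$.

**Step 1: the cut.** The function
$$\kappa(t)=\min\{r,\ 2-t-r^2/t\}$$
is continuous on $(0,r]$, tends to $-\infty$ as $t\to0$, and has $\kappa(r)=r$. We cut where $w$ crosses $\kappa$:
$$a=\sup\{t\in(0,r]:w(t)\ge\kappa(t)\},\qquad c=\kappa(a).$$
Since $w$ is nonincreasing and $\kappa$ is continuous,
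$$w\ge c\ \text{ on }(0,a),\qquad w\le c\ \text{ on }(a,\infty).\tag{3}$$
(If $a=r$, then $c=r$, and the second statement follows from $tw(t)\le\int w=r^2$.) In particular $0\le c\le r$. Put
$$b=1-c/2\in(3/4,1],\qquad u=2-a-c=2b-a>1.$$

By the definition of $\kappa$ we have $au\ge r^2$, with equality unless $c=r$. The function $t(2b-t)$ increases from $0$ to $au$ on $[0,a]$. So there is a unique $p\in(0,a]$ with $p(2b-p)=r^2$, and
$$\text{either }c=r,\quad\text{or }p=a\text{ and }au=r^2.\tag{4}$$
The pair $(p,b)$ is admissible in the definition of $\mu(r^2)$.

**Step 2: the range of $X$.** Write $x_+=\max(x,0)$ and let $X=\int(w-c)_+$. By (3), $\int_0^aw=ac+X$. Hence (2) gives
$$ac+X\ \le\ \int\min(w,a)\ \le\ a^2+\int_a^\infty w\ =\ a^2+r^2-(ac+X).\tag{5}$$
Thus $2X\le r^2-c^2+(c-a)^2$. By (4) and $p\le a\le r$, we have $(c-a)^2\le(c-p)^2$. Since $r^2+p^2=2pb$, it follows that
$$0\le X\le p(b-c).\tag{6}$$

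**Step 3: a pointwise bound.** Because $a+c+u=2$, we have the identity
$$f(x)=\big((1-c)^2-au\big)x+acu+(x-a)(x-c)(x-u).\tag{7}$$
We claim that for every $x\ge0$,
$$(x-a)(x-c)(x-u)+cu\,(a-x)_++(b-a)^2(x-c)_+\ \ge\ 0.$$
The last two terms are always nonnegative, and one of the following applies.

- If $x\le a$, the first two terms add up to $x(a-x)(c+u-x)\ge0$.
- If $x\ge c$, the first and third terms add up to $(x-c)(x-b)^2\ge0$.
- If $a<x<c$, the first term is positive, since $c<u$.

This proves the claim. As $a-(a-x)_+=\min(x,a)$, it follows from (7) that
$$f(x)\ \ge\ \big((1-c)^2-au\big)x+cu\min(x,a)-(b-a)^2(x-c)_+.\tag{8}$$

**Step 4: integration.** Put $x=w(t)$ in (8), integrate, and use the first inequality in (5). This gives
$$F_D(G)\ \ge\ r^2(1-c)^2-au(r^2-c^2)+K(a)X,\qquad K(t):=c(2b-t)-(b-t)^2.$$
By (4), $au(r^2-c^2)=r^2(r^2-c^2)$. Also $K(a)\ge K(p)$, because $K'(t)=2(1-c-t)>0$ on $[0,r]$. Hence
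$$F_D(G)\ \ge\ P+K(p)X,\qquad P:=r^2\big((1-c)^2+c^2-r^2\big).$$
The right side is affine in $X$, so it suffices to check the two ends of the range (6).

At $X=0$, by (1),
$$P=r^2(1-r)^2+2r^2(r-c)(1-r-c)\ \ge\ r^2(1-r)^2\ \ge\ \mu(r^2).$$

For the other end, apply (7) with $p$ and $2b-p$ in place of $a$ and $u$:
$$f(x)=\big((1-c)^2-r^2\big)x+cr^2+(x-p)(x-c)(x-2b+p).$$
Evaluating at $x=b$ and $x=p$, and using $r^2=p(2b-p)$, we get
$$\Psi(p,b)=\big((1-c)^2-r^2\big)r^2+bcr^2-p(b-c)(b-p)^2=P+K(p)\,p(b-c).$$
So the value at $X=p(b-c)$ is $\Psi(p,b)\ge\mu(r^2)$. ∎

## 3. The two profiles

Let $\psi(x)=x^2(1-x)$. For a graph with $n$ vertices and $m$ edges, $N(G)/n^4=\frac1n\sum_v\psi(d(v)/n)+O(1/n)$. The identities
$$\psi(x)=f(1-x)=\frac x4-\frac{f(2x)}8\tag{9}$$
therefore give
$$\frac{N(G)}{n^4}=F_n(\overline G)+O(1/n),\qquad
\frac{N(G)}{n^4}=\frac{m}{2n^2}-\frac{F_{n/2}(G)}{16}+O(1/n),$$
where $\overline G$ is the complement of $G$. The function $\mu$ is lower semicontinuous, because $\Psi$ is continuous and the triangle $0\le a\le b\le1$ is compact. So Theorem 2 yields
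$$i(\beta)\ge\mu(1-\beta),\qquad I(\beta)\le\frac\beta4-\frac{\mu(4\beta)}{16}\qquad(0\le\beta\le1).\tag{10}$$

For $0\le a\le b$, let $H_n(a,b)$ be the graph on $\lfloor bn\rfloor$ vertices in which $\lfloor an\rfloor$ vertices are adjacent to all others and there are no further edges. If $b\le1$, add isolated vertices to reach $n$ vertices. For every polynomial $g$ with $g(0)=0$, these graphs satisfy
$$\frac{2m}{n^2}\to a(2b-a),\qquad \frac1n\sum_v g\!\left(\frac{d(v)}n\right)\to ag(b)+(b-a)g(a).\tag{11}$$

**The lower profile.** Let $(a,b)$ attain $\mu(1-\beta)$. By (11) with $g=f$, the complements of $H_n(a,b)$ attain the first bound in (10). Hence
$$i(\beta)=\mu(1-\beta).\tag{12}$$
For $\beta<1$, substitute $z=1-a$ and $h=1-b$. The constraint $a(2b-a)=1-\beta$ becomes $h=(\beta-z^2)/(2(1-z))$. The conditions $0\le a\le b\le1$ become $z\in J_\beta$, and $\Psi(a,b)$ becomes $C_\beta(z)$. Thus $i(\beta)=\min_{z\in J_\beta}C_\beta(z)$. For $\beta=1$ both sides are $0$.

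**The upper profile for $\beta\le1/4$.** Writing $y=a$ and $x=b-a$, we have
$$s(\beta)=\max\{a\psi(b)+(b-a)\psi(a):\ 0\le a\le b\le1,\ a(2b-a)=\beta\}.$$
So $I(\beta)\ge s(\beta)$, by (11) with $g=\psi$. If $(a,b)$ attains $\mu(4\beta)$, then $(a/2,b/2)$ is admissible in this maximum. By (9) its value is $\beta/4-\mu(4\beta)/16$. Together with (10), this gives
$$I(\beta)=s(\beta)=\frac\beta4-\frac{\mu(4\beta)}{16}\qquad(0\le\beta\le1/4).\tag{13}$$
Corollary 3(a) follows from (12) and (13).

**The upper profile for $\beta\ge1/4$.** We include this result of [1] for completeness. By (10), $I(\beta)\le\beta/4$. For $1/4\le\beta\le1/2$, this is attained by a regular graph of degree $n/2+O(1)$ on $\lfloor2\beta n\rfloor$ vertices, together with isolated vertices.

For $\beta\ge1/2$ and $x\ge0$,
$$\psi(\beta)+\psi'(\beta)(x-\beta)-\psi(x)=(x-\beta)^2(x+2\beta-1)\ge0.$$
Averaging over $x=d(v)/n$ gives $I(\beta)\le\beta^2(1-\beta)$. Regular graphs of degree $\beta n+O(1)$ attain this bound.

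## 4. The switching point

It remains to decide when equality holds in (1).

**Proposition 4.** *For $0<r\le1$, we have $\mu(r^2)=r^2(1-r)^2$ if and only if $r\ge2t_*$.*

*Proof.* The pairs with $0\le a\le b$ and $a(2b-a)=r^2$ are
$$a=r\lambda,\qquad b=\frac{r(1+\lambda^2)}{2\lambda},\qquad 0<\lambda\le1.$$
Theorem 2, applied to $H_n(a,b)$ with $D=n\to\infty$, shows that $\Psi(a,b)\ge\mu(r^2)$ even when $b>1$. So $\mu(r^2)$ is the minimum of $\Psi$ over all these pairs.

We have $\Psi(a,b)=r^2-2M_2+M_3$, where $M_j=ab^j+(b-a)a^j$. Substitution gives
$$\frac{M_2}{r^3}=1+\frac{(1-\lambda)^2(1-2\lambda-\lambda^2)}{4\lambda},\qquad
\frac{M_3}{r^4}=1+\frac{(1-\lambda^2)^2(1-3\lambda^2)}{8\lambda^2}.$$
With $\tau=r/2$, it follows that
$$\Psi(a,b)-r^2(1-r)^2=\frac{r^3(1-\lambda)^2}{4\lambda^2}\,T_\tau(\lambda),$$
where
$$T_\tau(\lambda)=-3\tau\lambda^4+(2-6\tau)\lambda^3+(4-2\tau)\lambda^2+(2\tau-2)\lambda+\tau.$$
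So equality holds in (1) exactly when $T_\tau\ge0$ on $[0,1]$.

Since $T_\tau$ is affine in $\tau$, the values $\tau\in[0,1/2]$ for which $T_\tau\ge0$ on $[0,1]$ form a closed interval.

- It contains $1/2$, because $\mu(1)=0$.
- It contains $1/4$, because $4T_{1/4}(\lambda)=(1-3\lambda)^2+\lambda^2(1+\lambda)(5-3\lambda)$.
- It does not contain $0$, because $T_0(\lambda)<0$ for small $\lambda>0$.

The interval is therefore $[\tau_0,1/2]$ with $0<\tau_0\le1/4$. By the minimality of $\tau_0$, the minimum of $T_{\tau_0}$ on $[0,1]$ is $0$. The endpoint values $\tau_0$ and $4-8\tau_0$ are positive. So $T_{\tau_0}$ has a multiple root, and its discriminant vanishes.

The discriminant of a quartic $\sum q_j\lambda^j$ is $(4A^3-B^2)/27$, where
$$A=12q_4q_0-3q_3q_1+q_2^2,\qquad B=72q_4q_2q_0+9q_3q_2q_1-27q_4q_1^2-27q_3^2q_0-2q_2^3.$$
For $T_\tau$ we get
$$A=4(\tau^2-16\tau+7),\qquad B=16(\tau^3-105\tau^2+66\tau-17),\qquad \frac{4A^3-B^2}{27}=256\,Q(\tau).$$
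Hence $Q(\tau_0)=0$. This root is unique in $[0,1]$, since $Q'(t)\le-t(1506t^2-1014t+178)-4<0$ there. Thus $\tau_0=t_*$. ∎

For $r=2\sqrt\beta$ we have $\beta/4-r^2(1-r)^2/16=\beta^{3/2}(1-\sqrt\beta)$. So for $0<\beta\le1/4$, (13) and Proposition 4 show that $I(\beta)=s(\beta)$ equals $\beta^{3/2}(1-\sqrt\beta)$ exactly when $\beta\ge t_*^2$. This completes the proof of Theorem 1. Corollary 3(b) follows from (12) and Proposition 4 with $r=\sqrt{1-\beta}$.
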